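\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\td}{td}

\title[Pluri-fundamental divisors in coindex $4$]
{A short proof of Park's theorem on pluri-fundamental divisors in coindex $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the fundamental divisor of an $n$-dimensional Gorenstein canonical Fano variety $X$ of coindex $4$ with $h^0(X,H)\geq n-2$. Park proved that general members of $|mH|$ are canonical, and that they are terminal when $X$ is, apart from a few cases in dimension four. We give a short proof, which needs no base point freeness theorem and no classification. It also removes one of the exceptions: a general member of $|-3K_X|$ on a Gorenstein terminal Fano fourfold is terminal.
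\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. The \emph{index} of an $n$-dimensional Gorenstein canonical Fano variety $X$ is the largest integer $i_X$ such that $-K_X\sim i_XH$ for a Cartier divisor $H$. One calls $H$ the \emph{fundamental divisor} and $n+1-i_X$ the \emph{coindex}. We ask whether a general member of $|mH|$ has singularities as mild as those of $X$.

For coindex at most $3$ the answer is known, by work of Shokurov, Fujita and Mella among others; see \cite{M} and the introduction of \cite{P}. In coindex $4$, a general member of $|H|$ is canonical whenever $|H|\neq\emptyset$, by Kawamata \cite{K2} for $n=4$ and by Floris \cite{Fl} for all $n$. On a smooth fourfold this member can be singular \cite[Example 2.12]{HV}, but Heuberger \cite{He} showed that it is terminal. Park \cite[Theorem 1.1]{P} extended these results to multiples of $H$. Our purpose is to give a simpler proof of his theorem, in the following form.

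\begin{theorem}\label{thm:main}
Let $H$ be the fundamental divisor of a Gorenstein canonical Fano variety $X$ of dimension $n\geq4$ and coindex $4$. Let $m\geq1$, and let $Y\in|mH|$ be general.
\begin{enumerate}
\item[$(1)$] If $h^0(X,H)\geq n-2$, then $Y$ is canonical.
\item[$(2)$] If $h^0(X,H)\geq n-2$ and $X$ is terminal, then $Y$ is terminal for $(n,m)\neq(4,1),(4,2)$.
\item[$(3)$] If $X$ is smooth, then $h^0(X,H)\geq n-2$, and $Y$ is terminal for $(n,m)\neq(4,2)$.
\end{enumerate}
\end{theorem}

In \cite{P}, part $(2)$ has the further exception $(4,3)$. The exception $(4,1)$ is necessary \cite[Example 2.4]{P}. Like Park, we leave $(4,2)$ undecided.

Park's proof starts from a lower bound for the log canonical threshold of $|mH|$. For terminality when $m\geq4$, it appeals to J.~Liu's freeness theorem \cite{L2}, and for $(n,m)=(4,1)$ to Heuberger's theorem. Its longest part is the smooth case $(4,3)$. This is divided according to $H^4$ and $h^0(X,H)$, and uses Kawamata's freeness criterion for threefolds \cite{K1}, Fujita's classification in sectional genus two, and the theory of numerically connected curves \cite{CFHR}.

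We keep the method of minimal lc centers used in \cite{A,K2,Fl,He,P}, but we allow an arbitrary lc boundary proportional to $H$ in Park's threshold bound (Proposition~\ref{prop:key}). A boundary made of members of $|H|$ gives a single inequality \eqref{eq:key}, from which $(1)$ and the case $n\geq5$ of $(2)$ follow at once for all $m$. For $n=4$ only the equality case remains. A perturbation of the boundary excludes it whenever $|mH|$ defines a generically finite map, and a dimension count on a curve shows that this is so for $m\geq3$. For $m=1$ the equality case yields Heuberger's theorem.

The bound $h^0(X,H)\geq n-2$ in $(3)$ is due to Floris \cite[Theorem 1.2]{Fl} and J.~Liu \cite[Theorem 1.2]{L1}, and is quoted in \cite{P}. So that no clause of the theorem is merely quoted, we deduce it from general slope estimates. H.~Liu \cite[Corollary 4.6]{LH} recently removed the hypothesis on $h^0(X,H)$ from $(1)$ for $n\leq7$; see Remark~\ref{rem:sing} for all $n$.

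\subsection*{Organization}
Parts $(1)$ and $(2)$ of Theorem~\ref{thm:main} are proved in Section~\ref{sec:sing}, and part $(3)$ in Section~\ref{sec:smooth}.

\section{General divisors on singular Fano varieties}\label{sec:sing}

This section contains the proof of Theorem~\ref{thm:main} $(1)$ and $(2)$. We follow \cite{KM} for singularities of pairs, and all boundaries are effective $\Q$-divisors. By \emph{adjunction} we mean the following facts about a Cartier divisor $Z\subseteq X$ \cite[5.46, 5.50, 5.51]{KM}: if $(X,Z)$ is plt, then $Z$ is normal and klt, and if moreover $(X,Z+B)$ is lc, then so is $(Z,B|_Z)$. We also use three standard results on projective pairs.
\begin{enumerate}
\item[(a)] If $V$ is a minimal lc center of an lc pair $(X,\Delta)$, then $(K_X+\Delta)|_V\sim_\Q K_V+\Theta$ for a klt pair $(V,\Theta)$ \cite[Theorem 1.2]{FG}.
\item[(b)] If in addition $L$ is Cartier and $L-(K_X+\Delta)$ is ample, then $H^0(X,L)\to H^0(V,L|_V)$ is onto \cite[Theorem 2.2]{F}.
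\item[(c)] Let $(V,\Theta)$ be klt, and let $L$ be an ample Cartier divisor with $L-(K_V+\Theta)$ ample. Then $H^0(V,L)\neq0$ if $\dim V\leq2$, or if $-(K_V+\Theta)\sim_\Q\tau L$ with $\tau>\dim V-3\geq0$ \cite[Theorems 3.1(1) and 5.1(1)]{K2}. The second case is due to Ambro \cite{A}.
\end{enumerate}

To allow induction, we assume only that $X$ is a Gorenstein canonical projective variety of dimension $n\geq3$, with an ample Cartier divisor $H$ such that
\begin{equation}\label{eq:setup}
-K_X\sim(n-3)H\quad\text{and}\quad h^0(X,H)\geq n-2.
\end{equation}
If $n\geq4$, Kawamata--Viehweg vanishing and Serre duality give
\begin{equation}\label{eq:van}
H^i(X,kH)=0\quad\text{for $0<i<n$ and all $k\in\Z$}.
\end{equation}

\begin{lemma}\label{lem:center}
Let $m\geq1$, and let $V$ be an lc center of an lc pair $(X,\Delta)$ with $\Delta\sim_\Q cH$ and $c<m+n-3$. Suppose that $\dim V\leq2$, or that $m=1$ and $c<\codim V$. Then $V\not\subseteq\Bs|mH|$.
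\end{lemma}

\begin{proof}
The hypotheses pass to smaller centers, so we may take $V$ minimal. By (a), there is a klt pair $(V,\Theta)$ with $-(K_V+\Theta)\sim_\Q(n-3-c)H|_V$. The condition $c<\codim V$ means $n-3-c>\dim V-3$. So in either case $mH|_V$ has a nonzero section by (c), and it extends to $X$ by (b).
\end{proof}

The next lemma is \cite[Lemma 2.1]{P}. Our proof includes the argument of Floris \cite{Fl} on which it rests.

\begin{lemma}\label{lem:bs}
For every $m\geq1$, the base locus of $|mH|$ has dimension at most $2$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. We use induction on $n$, the case $n=3$ being clear. Let $n\geq4$ and let $Z\in|H|$ be general. By Bertini's theorem, $(X,Z)$ is plt outside $\Bs|H|$. Suppose it is not plt, and let $c\leq1$ be the lc threshold of $Z$. Then $(X,cZ)$ has an lc center $V\subseteq\Bs|H|$, which can be chosen of codimension at least $2$ if $c=1$. Thus $c<\codim V$, contradicting Lemma~\ref{lem:center}.

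So $(X,Z)$ is plt, and the connected divisor $Z$ is a Gorenstein canonical variety by adjunction. By \eqref{eq:van}, all sections of $H|_Z$ extend to $X$. Hence $(Z,H|_Z)$ satisfies \eqref{eq:setup} and has the same base locus.
\end{proof}

Here is the version of \cite[Proposition 2.3]{P} with a boundary. Its advantage is that it can be iterated.

\begin{proposition}\label{prop:key}
Let $(X,B)$ be lc with $B\sim_\Q bH$. Let $m\geq1$ and $t\in[0,1]\cap\Q$ satisfy $b+tm\leq m+n-3$. Then $(X,B+tY)$ is lc for general $Y\in|mH|$.
\end{proposition}

\begin{proof}
Otherwise the lc threshold $c$ of $Y$ with respect to $(X,B)$ satisfies $0\leq c<t$. Let $V$ be the center of a divisor computing it. Then $V$ is an lc center of $(X,B+cY)$, and $(X,B+Y)$ is not lc at the generic point of $V$. Bertini's theorem gives $V\subseteq\Bs|mH|$, so $\dim V\leq2$ by Lemma~\ref{lem:bs}. As $b+cm<m+n-3$, this contradicts Lemma~\ref{lem:center}.
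\end{proof}

For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy, and let $r_m(E)$ be the least value of $\ord_E$ on $|mH|$. These are integers, and $r_m(E)\leq m\,r_1(E)$. Adding general divisors $Z_1,\dots,Z_{n-2}\in|H|$ and $Y\in|mH|$ one at a time, we see from Proposition~\ref{prop:key} that
$$
\Big(X,\ Z_1+\cdots+Z_{n-2}+\frac{m-1}{m}\,Y\Big)
$$
is lc. Therefore every $E$ satisfies
\begin{equation}\label{eq:key}
A(E)-r_m(E)\ \geq\ (n-3)\,r_1(E)+\Big(r_1(E)-\frac{r_m(E)}{m}\Big),
\end{equation}
where the last term is nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:main} $(1)$, and of $(2)$ for $n\geq5$]
Let $f\colon X'\to X$ be a log resolution of the base ideal of $|mH|$. By Lemma~\ref{lem:bs}, $|mH|$ has no fixed component, so
$$
f^*|mH|=|M|+\sum r_m(E)E,
$$
where $|M|$ is free and $E$ runs over the $f$-exceptional prime divisors. The strict transform $Y'$ of $Y$ is a general member of $|M|$. Hence $Y'$ is smooth, $f$ is a log resolution of $(X,Y)$, and
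$$
K_{X'}+Y'=f^*(K_X+Y)+\sum\delta(E)E,\qquad\delta(E):=A(E)-r_m(E)-1.
$$
If $r_m(E)=0$, then $\delta(E)\geq0$, with strict inequality when $X$ is terminal. If $r_m(E)\geq1$, then $r_1(E)\geq1$, and \eqref{eq:key} gives $\delta(E)\geq n-4$. So $(X,Y)$ is plt, and $Y$ is a Gorenstein canonical variety. Moreover,
\begin{equation}\label{eq:disc}
K_{Y'}=(f|_{Y'})^*K_Y+\sum\delta(E)E|_{Y'},
\end{equation}
and each exceptional divisor of $Y'\to Y$ lies in some $E$. Thus $Y$ is terminal if all $\delta(E)$ are positive, as they are when $X$ is terminal and $n\geq5$.
\end{proof}

We keep this notation. On a terminal fourfold, $\delta(E)=0$ forces $r_1(E)\geq1$, so \eqref{eq:key} shows that
\begin{equation}\label{eq:equality}
\delta(E)=0\quad\Longrightarrow\quad r_1(E)=1,\quad r_m(E)=m,\quad A(E)=m+1.
\end{equation}
To exclude such divisors we need one more lemma. The curve $C$ in its proof appears in \cite[Section 3]{P}, in the case $H^4=1$ and $h^0(X,H)=2$.

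\begin{lemma}\label{lem:finite}
If $n=4$ and $m\geq3$, then $|mH|$ defines a generically finite map.
\end{lemma}

\begin{proof}
Since $|H|\neq\emptyset$, we may assume $m=3$. We look for four algebraically independent elements in the field $\mathbb{K}$ generated by ratios of sections of $3H$.

Choose successively general divisors $Z_1,Z_2\in|H|$, $W\in|2H|$ and $Y\in|3H|$, with equations $z_1,z_2,w,y$. By Proposition~\ref{prop:key}, $(X,Z_1+Z_2+\frac12W+\frac13Y)$ is lc. We have seen that $(X,Z_1)$ is plt. So, with $S:=Z_1\cap Z_2$, the pair
$$
\big(Z_1,\ S+\tfrac12W|_{Z_1}+\tfrac13Y|_{Z_1}\big)
$$
is lc. In particular, $S$ is a reduced surface with no component in $W$ or $Y$, and the scheme $C:=S\cap W$ is a Gorenstein curve. Let $\Gamma$ be an irreducible component of $C$, with its reduced structure. Since $\Gamma\subseteq W$, the pair $(Z_1,S)$ is plt at the generic point of $\Gamma$. By adjunction, $\cO_{S,\Gamma}$ is a discrete valuation ring, and its valuation satisfies $\frac12\nu_\Gamma(w)+\frac13\nu_\Gamma(y)\leq1$. It follows that
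\begin{equation}\label{eq:nu}
\nu_\Gamma(w^3/y^2)\neq0.
\end{equation}
Indeed, $\nu_\Gamma(w)>0$, so $3\nu_\Gamma(w)=2\nu_\Gamma(y)$ would give $\nu_\Gamma(w)\geq2$ and $\nu_\Gamma(y)\geq3$.

We have $\omega_C\cong\cO_C(3H)$, so Riemann--Roch and duality give
$$
h^0(C,3H|_C)\ \geq\ \chi(\omega_C)\ =\ \tfrac32\,H\cdot C\ >\ H\cdot C\ \geq\ \sum_\Gamma\nu_\Gamma(w).
$$
The map $H^0(X,3H)\to H^0(C,3H|_C)$ is onto, by \eqref{eq:van} and the Koszul complex of $z_1,z_2,w$. Its target embeds in $\bigoplus_\Gamma\cO_{S,\Gamma}/(w)$, as $C$ has no embedded points. So for some $\Gamma$, the image of $H^0(X,3H)$ in $\cO_{S,\Gamma}/(w)$ has dimension greater than $\nu_\Gamma(w)$ over $\C$. Filter this image by $\nu_\Gamma$. There are $\nu_\Gamma(w)$ graded pieces, so one of them has dimension at least $2$. We obtain $s,s'\in H^0(X,3H)$ such that $\nu_\Gamma(s)=\nu_\Gamma(s')<\infty$ and the residue of $s/s'$ in $\C(\Gamma)$ is not constant.

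The field $\mathbb{K}$ contains $z_1/z_2$, $w/z_2^2$ and $y/z_2^3$. Hence it contains
$$
g_1=z_1/z_2,\qquad g_2=z_2^2/w,\qquad g_3=(w^3/y^2)^{\pm1},\qquad g_4=s/s',
$$
where we use \eqref{eq:nu} to choose the sign so that $\nu_\Gamma(g_3)>0$. Put $V_0=X$, $V_1=Z_1$ and $V_3=\Gamma$, and let $V_2$ be the component of $S$ containing $\Gamma$. For $i=1,2,3$, the restriction of $g_i$ to $V_{i-1}$ is nonzero and vanishes along $V_i$, while the restrictions of $g_{i+1},\dots,g_4$ are regular at the generic point of $V_i$. Given a nonzero polynomial relation among $g_i,\dots,g_4$ on $V_{i-1}$, divide it by the largest possible power of $g_i$ and restrict to $V_i$. The result is a nonzero relation among $g_{i+1},\dots,g_4$ on $V_i$. Since $g_4$ is not constant on $V_3$, the functions $g_1,\dots,g_4$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(2)$ for $n=4$ and $m\geq3$]
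Suppose that $\delta(E)=0$ for some $E$, so that \eqref{eq:equality} applies. By Lemma~\ref{lem:finite}, $M$ is big, so $|kM-E|\neq\emptyset$ for some $k\geq1$. Thus some member of $|kmH|$ has order greater than $k\,r_m(E)=km$ along $E$. Dividing it by $km$, we get an effective $D\sim_\Q H$ with $\ord_ED>1$.

Choose a rational number $0<\varepsilon<1$ such that $(X,\varepsilon D)$ is lc. By two applications of Proposition~\ref{prop:key}, the pair
$$
\big(X,\ \varepsilon D+(1-\varepsilon)Z+Y_0\big)
$$
is lc for suitable $Z\in|H|$ and $Y_0\in|mH|$. But the order of this boundary along $E$ exceeds $\varepsilon+(1-\varepsilon)+m=A(E)$, a contradiction. So all $\delta(E)$ are positive, and $Y$ is terminal.
\end{proof}

\section{General divisors on smooth Fano varieties}\label{sec:smooth}

Let $X$ now be a smooth Fano variety of coindex $4$ and dimension $n\geq4$. In view of Theorem~\ref{thm:main} $(2)$, it remains to bound $h^0(X,H)$ and to treat $(n,m)=(4,1)$. A reader content to quote the bound from \cite{Fl,L1} may skip the next proposition. As in those papers, we combine Riemann--Roch with a Bogomolov-type inequality. We control the slopes by theorems of H\"oring and Ou, which hold for any Picard number.

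\begin{proposition}\label{prop:h0}
Put $d=H^n$. Then $h^0(X,H)\geq n-3+d/6$, and hence $h^0(X,H)\geq n-2$.
\end{proposition}

\begin{proof}
Let $c_i=c_i(T_X)$ and $p=(c_1^2-2c_2)\cdot H^{n-2}$. Let $\mu=(n-3)d/n$, $\mu_{\max}$ and $\mu_{\min}$ be the slope and the extreme Harder--Narasimhan slopes of $T_X$ with respect to $H^{n-1}$. Langer's form of the Bogomolov inequality \cite[Theorem 5.1]{La} reads
$$
d\,\big(2nc_2-(n-1)c_1^2\big)\cdot H^{n-2}+n^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\geq0.
$$
On a $\Q$-factorial lc projective variety with nef anticanonical class, torsion-free quotients of the tangent sheaf have nonnegative degree on movable classes \cite[Theorem 1.4]{O}. Thus $\mu_{\min}\geq0$. For an ample Cartier divisor $H$ on a normal projective variety $X\not\cong\mathbb{P}^n$, the sheaf $\Omega_X(H)$ is generically nef with respect to $H$ \cite[Theorem 1.1]{Ho}. Thus $\mu_{\max}\leq d$. Substituting, we get $np\leq(n-3)^2d+3(n-3)d$, that is, $p\leq(n-3)d$.

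Now Hirzebruch--Riemann--Roch gives
$$
\sum_{j=0}^{n-2}(-1)^j\binom{n-2}{j}\chi(X,-jH)=\int_X(1-e^{-H})^{n-2}\td(X)=\frac{(n+1)d-p}{24}\geq\frac d6.
$$
By Kodaira vanishing and Serre duality, the terms with $j=0$, $n-3$, $n-2$ equal $1$, $-(n-2)$, $h^0(X,H)$ respectively, and the other terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(3)$]
Only the case $(n,m)=(4,1)$ is left. We use the notation of Section~\ref{sec:sing}. Here \eqref{eq:key} is the inequality of \cite[Proposition 9]{He}.

On a smooth variety $A(E)\geq\codim f(E)$, with equality only for the divisor obtained by blowing up $f(E)$ at its generic point. So by \eqref{eq:equality}, an exceptional divisor $E$ with $\delta(E)=0$ maps onto a surface in $\Bs|H|$, and is determined by that surface.

Suppose that $Y$ is not terminal. By \eqref{eq:disc}, there are such an $E$ and a component $F$ of $E\cap Y'$ with $\dim f(F)\leq1$. The surface $T=f(E)$ is a prime divisor on the normal threefold $Y$. Its strict transform $T'\subseteq Y'$ lies over $\Bs|H|$, hence in an $f$-exceptional divisor $E'$. The coefficient of $T'$ in the sum in \eqref{eq:disc} is zero, so $\delta(E')=0$. Then $f(E')=T$, and $E'=E$.

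Thus $F$ and $T'$ are both components of $Y'|_E$, a general member of a free linear system on $E$. By Bertini's theorem, such a member is irreducible or is a union of general fibers of a morphism to a curve. In both cases $F$ and $T'$ are numerically equivalent on $E$. This is absurd, since $(f^*H)^2\cdot F=0$ and $(f^*H)^2\cdot T'=H^2\cdot T>0$.
\end{proof}

\begin{remark}\label{rem:sing}
Although it is not needed above, Proposition~\ref{prop:h0} also holds when $X$ is only Gorenstein canonical. Take a crepant $\Q$-factorial terminalization $X_t\to X$ \cite[Corollary 1.4.3]{BCHM}, and a resolution $\widetilde X\to X_t$ that is an isomorphism over the smooth locus. Let $\widetilde H$ be the pullback of $H$. As $X_t$ is smooth in codimension two, $c_1(\widetilde X)\cdot\widetilde H^{n-2}=(n-3)\widetilde H^{n-1}$. Divisors exceptional over $X$ have degree zero against $\widetilde H^{n-1}$, so the three tangent sheaves have the same extreme slopes. Hence Ou's theorem on $X_t$ gives $\mu_{\min}\geq0$, and H\"oring's theorem on $X$ gives $\mu_{\max}\leq d$. Langer's inequality allows the nef and big polarization $\widetilde H$, and $\chi(\widetilde X,k\widetilde H)=\chi(X,kH)$ for all $k$. So the same computation applies on $\widetilde X$. The hypothesis $h^0(X,H)\geq n-2$ in Theorem~\ref{thm:main} is therefore always satisfied.
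\end{remark}

\end{document}
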